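\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\cov}{\mathrm{cov}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the 1.485-Approximation\\ for Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Correlation Clustering, every pair of vertices carries a sign, and one seeks a partition that disagrees with as few signs as possible. Cao, Cohen-Addad, Lee, Li, Newman and Vogl~\cite{CCL24} obtained a $(1.485+\varepsilon)$-approximation by approximately solving and then rounding the exponential-size \emph{cluster LP}. Their solver uses preclustering and the Sherali--Adams hierarchy, and their rounding is analyzed by a numerically solved SDP. Garc\'ia-Soriano and Schohn~\cite{GS26} reached $1.3865+\varepsilon$ using localization, weak regularity and computer-verified inequalities.

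We give a proof of the theorem of Cao et al.\ that can be checked entirely by hand. To solve the LP, we add a sampled penalty that turns its dual separation problem into a convex one. To round it, we use a pivot rule whose expected surplus is at least the variance of the size of the pivot's cluster, averaged over pivots. The result is a deterministic $(1.48+\varepsilon)$-approximation in time $n^{O(1/\varepsilon^2)}$.
\end{abstract}

\section{Introduction}

Correlation Clustering, due to Bansal, Blum and Chawla~\cite{BBC04}, models the task of grouping objects when the pairwise evidence is inconsistent. An instance is a set $V$ of $n$ vertices and a division $\binom V2=E^+\uplus E^-$ of all pairs into $+$edges and $-$edges. A clustering is a partition of $V$. It pays one unit for each $+$edge that it cuts and one for each $-$edge that it does not cut. We write $\opt$ for the minimum cost.

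The problem is APX-hard, and its standard LP has integrality gap at least $2$~\cite{CGW05}. Pivot-based rounding of that LP gives the ratios $2.5$~\cite{ACN08} and $2.06$~\cite{CMSY15}. Stronger relaxations led to $1.994+\varepsilon$~\cite{CLN22} and $1.73+\varepsilon$~\cite{CLLN23}. Cao et al.~\cite{CCL24} then introduced the cluster LP and gave a $(1.485+\varepsilon)$-approximation in time $n^{\mathrm{poly}(1/\varepsilon)}$. Most recently, Garc\'ia-Soriano and Schohn~\cite{GS26} obtained $1.3865+\varepsilon$ in time $2^{\mathrm{poly}(1/\varepsilon)}n^{O(1)}$.

Both of these proofs of a ratio below $1.5$ need structural results about near-optimal clusters to solve the LP, and a computer to analyze the rounding. We show that the theorem of~\cite{CCL24} needs neither.

\subsection{Our Results}

The cluster LP has a weight $z_S$ for each nonempty $S\subseteq V$. Put $y_{uv}:=\sum_{S\supseteq\{u,v\}}z_S$ and $x_{uv}:=1-y_{uv}$. The program is
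\begin{equation}
\min\ \ \obj(x):=\sum_{uv\in E^+}x_{uv}+\sum_{uv\in E^-}y_{uv}
\qquad\text{s.t.}\qquad \sum_{S\ni u}z_S=1\ \ \forall u\in V,\qquad z\ge0.
\tag{cluster LP}
\end{equation}
Solutions are rational and are represented by listing their nonzero weights. Throughout, $\varepsilon\in(0,1]$, and we may take $1/\varepsilon$ to be an integer.

\begin{theorem}\label{thm:solve}
A feasible solution of the cluster LP with $\obj(x)\le(1+\varepsilon)\opt$ can be computed deterministically in time $n^{O(1/\varepsilon^2)}$.
\end{theorem}

\begin{theorem}\label{thm:round}
Given a feasible solution of the cluster LP, a clustering of cost at most $1.48\cdot\obj(x)$ can be computed in deterministic polynomial time.
\end{theorem}

Applying Theorem~\ref{thm:solve} with $\varepsilon/2$ and then Theorem~\ref{thm:round} gives the main result.

\begin{theorem}\label{thm:main}
Correlation Clustering has a deterministic $(1.48+\varepsilon)$-approximation algorithm with running time $n^{O(1/\varepsilon^2)}$.
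\end{theorem}

These statements imply the three algorithmic theorems of~\cite{CCL24} (Theorems 1--3 there). The integrality gap and hardness bounds of that paper are separate results, which we do not revisit. Our ratio and running time are weaker than those of~\cite{GS26}; our contribution is the simplicity of the proof. The only outside results we use are LP duality, the ellipsoid method, and the polynomial-time solvability of convex quadratic programs.

\subsection{Further Related Work}

The cluster LP can also be solved in sublinear time by preclustering and multiplicative weights~\cite{CCL25}; the ratio obtained there rests on the rounding analysis of~\cite{CCL24}. Local search gives a combinatorial $(1.847+\varepsilon)$-approximation~\cite{CLP24}. Ma et al.~\cite{MCC26} adapt the solver and the pivot scheme of~\cite{GS26} to clusters of bounded size. The best rounding ratio for which we know an earlier proof by hand is $1.56$~\cite{CCL24}.

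\section{Overview and Algorithm}

We first explain the idea of the solver. We then give the rounding algorithm and reduce its analysis to one lemma.

\subsection{Solving Cluster LP}

\paragraph{Previous Algorithms.}
Methods for dense instances incur additive errors, and these can be much larger than $\opt$. Cao et al.~\cite{CCL24} control them by preclustering the instance before applying correlated rounding to a Sherali--Adams relaxation. Garc\'ia-Soriano and Schohn~\cite{GS26} instead separate the dual LP approximately. They distinguish three regimes according to the cost of a violated set $S$. In the main regime they build a universe of size $O_\varepsilon(|S|)$ containing $S$ and apply weak regularity inside it.

\paragraph{Convexifying by Sampling.}
We follow the dual route of~\cite{GS26} with a different oracle. Let $A$ be the adjacency matrix of $E^+$, with ones on the diagonal. Dual separation asks us to minimize a quadratic function of $\xi\in\{0,1\}^V$ whose only nonconvex term is $-2\xi^\top A\xi$. We guess the average of a few columns of $A$ indexed by the unknown set $S$, and we penalize the squared distances from this guess to both $\xi$ and $A\xi/|S|$. The two penalties complete the square, so the problem becomes convex. Moreover, the cost of $S$ is itself proportional to the sum of the squared distances from its columns to $\one_S$. The sampling error is therefore a small fraction of that cost, however large or small the cost is.

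Enumerating small samples is a technique of Arora, Karger and Karpinski~\cite{AKK99}. Barman~\cite{Bar18} combined Maurey's sampling argument with one convex program per sample to obtain additive approximations. What we add is the choice of penalty, which makes the error relative.

\subsection{Rounding Cluster LP}

As in~\cite{CLLN23,CCL24}, we compute two clusterings and keep the cheaper one. Each is built by repeatedly removing a nonempty cluster $C$ from the set $V'$ of unclustered vertices. The first clustering uses Algorithm~\ref{alg:cluster} in every step, and the second uses Algorithm~\ref{alg:pivot}, where
\[
p_{uv}:=\begin{cases}\min\{1,\frac87y_{uv}\}&\text{if }uv\in E^+,\\[2pt] \min\{1,\frac32y_{uv}\}&\text{if }uv\in E^-.\end{cases}
\]

\begin{algorithm}[ht]
\caption{Cluster-Based Step}\label{alg:cluster}
\begin{algorithmic}[1]
\State among the sets that meet $V'$, draw $S$ with probability proportional to $z_S$
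\State \Return $C:=S\cap V'$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Pivot-Based Step}\label{alg:pivot}
\begin{algorithmic}[1]
\State draw a uniform pivot $u\in V'$, draw $S\ni u$ with probability $z_S$, and set $C\gets\{u\}$
\For{each $v\in V'\setminus\{u\}$, using independent coins,}
\State if $uv\in E^+$ and $v\in S$, put $v$ in $C$
\State if $uv\in E^+$ and $v\notin S$, put $v$ in $C$ with probability $(p_{uv}-y_{uv})/(1-y_{uv})$
\State if $uv\in E^-$, put $v$ in $C$ with probability $p_{uv}$
\EndFor
\State \Return $C$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:cluster} is from~\cite{CCL24}. Algorithm~\ref{alg:pivot} belongs to the family of conditional pivot rules introduced in~\cite{GS26}, which keep the $+$neighbors inside $S$ and give those outside a second chance. Its line~4 is reached only if $y_{uv}<1$.

\paragraph{Budgets.}
We use the accounting of~\cite{CCL24}, which builds on~\cite{ACN08,CMSY15}. Give each edge a budget $b_{uv}\ge0$. For $C\subseteq V'$, let $\cost(C)$ count the $-$edges inside $C$ and the $+$edges between $C$ and $V'\setminus C$. Let $\Delta(C)$ be the total budget of the edges within $V'$ that have an endpoint in $C$. We call $\Delta(C)-\cost(C)$ the \emph{surplus} of $C$.

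\begin{lemma}\label{lem:peel}
Fix rational budgets and one of the two steps. If the expected surplus is nonnegative for every nonempty $V'$, then a clustering of cost at most $\sum_{uv}b_{uv}$ can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
In each step we find an outcome $C$ with nonnegative surplus. For Algorithm~\ref{alg:cluster}, try every $S$ in the support of $z$ that meets $V'$. For Algorithm~\ref{alg:pivot}, take the pair $(u,S)$ with the largest conditional expected surplus, and then fix the coins one at a time without decreasing it. These expectations are easy to compute, since the surplus is a quadratic polynomial in the coins. Over all steps, the values $\cost(C)$ add up to the cost of the clustering, and the values $\Delta(C)$ add up to $\sum_{uv}b_{uv}$.
\end{proof}

\paragraph{Analysis of the Cluster-Based Step.}
\begin{lemma}[\cite{CCL24}]\label{lem:cluster}
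With budget $\frac{2x_{uv}}{1+x_{uv}}$ on $+$edges and $\frac{y_{uv}}{1+x_{uv}}$ on $-$edges, Algorithm~\ref{alg:cluster} has expected surplus $0$.
\end{lemma}
\begin{proof}
Fix distinct $u,v\in V'$. The sets containing exactly one of them have total weight $2x_{uv}$, those containing both have weight $y_{uv}$, and those containing at least one have weight $1+x_{uv}$. So $uv$ contributes equally to $\E[\cost(C)]$ and $\E[\Delta(C)]$.
\end{proof}

\paragraph{Analysis of the Pivot-Based Step.}
Here the budget of an edge is twice the probability that it is violated when one of its endpoints is the pivot. Conditioning on $u$ means that $u$ is the pivot.

\begin{lemma}\label{lem:pivot}
With budget $2(1-p_{uv})$ on $+$edges and $2p_{uv}$ on $-$edges, Algorithm~\ref{alg:pivot} satisfies, for every nonempty $V'$,
\[
\sum_{u\in V'}\E\big[\Delta(C)-\cost(C)\mid u\big]\ \ge\ \sum_{u\in V'}\Var\big[\,|C|\mid u\big]\ \ge\ 0.
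\]
\end{lemma}

The idea that covariances limit how often bad triangles occur is from~\cite{CCL24}, where it enters as an SDP constraint. In~\cite{GS26} the SDP is replaced by an explicit weighted variance, with numerically fitted weights and a computer check. Our simplification is to tie the budgets to the joining probabilities and to use the plain variance of $|C|$. Three of the four triangle inequalities then hold for arbitrary joining probabilities, and the fourth comes down to bounding two quadratics in one variable.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Apply Lemma~\ref{lem:peel} with the budgets of Lemma~\ref{lem:cluster} and with those of Lemma~\ref{lem:pivot}. The cheaper clustering costs at most $0.7$ times the first total budget plus $0.3$ times the second. We bound this combination edge by edge, writing $x=x_{uv}$ and $y=y_{uv}$.

A $+$edge contributes $\frac{1.4x}{1+x}+\frac3{35}\max\{0,8x-1\}$. For $x\le\frac18$ this is at most $1.4x$. For $x>\frac18$,
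\[
1.48x-\frac{1.4x}{1+x}-\frac3{35}(8x-1)=\frac{139x^2-91x+15}{175(1+x)}>0,
\]
because $91^2=8281<8340=4\cdot139\cdot15$.

A $-$edge contributes $\frac{0.7y}{2-y}+0.3\min\{2,3y\}$. This function is convex on $[0,\frac23]$ and on $[\frac23,1]$. At $y=0,\frac23,1$ it takes the values $0,\ 0.95,\ 1.3$, each at most $1.48y$. Hence it is at most $1.48y$ throughout.
\end{proof}

\paragraph{Organization.}
Section~\ref{sec:solve} proves Theorem~\ref{thm:solve}, and Section~\ref{sec:triangles} proves Lemma~\ref{lem:pivot}. They can be read in either order.

\paragraph{Global Notations.}
The set $N^+_u$ consists of $u$ and its $+$neighbors, and $d_u:=|N_u^+|$. We write $\one_S$ for the indicator vector of $S$, so the $u$-th column of $A$ is $A_u=\one_{N^+_u}$. For $q\in\R^V$, let $q(S):=\sum_{u\in S}q_u$. All norms are Euclidean.

\section{Solving Cluster LP Approximately}\label{sec:solve}

This section proves Theorem~\ref{thm:solve}. We use two classical results.

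\begin{fact}[\cite{KTK79}]\label{fact:qp}
An exact rational minimizer of a convex quadratic function with rational coefficients, over a nonempty polytope given by rational inequalities, can be found in polynomial time.
\end{fact}

A \emph{separation oracle} for a polyhedron $Q$ takes a rational point and either confirms that it lies in $Q$ or returns an inequality that is valid for $Q$ and violated by the point.

\begin{fact}[Ellipsoid method {\cite[Theorem 6.4.1]{GLS88}}]\label{fact:ellipsoid}
Suppose $Q\subseteq\R^n$ is defined by rational inequalities, each of encoding length at most $\varphi$. Given $n$, $\varphi$ and any separation oracle for $Q$, a deterministic algorithm decides whether $Q$ is empty in oracle-polynomial time in $n$ and $\varphi$.
\end{fact}

For $S\subseteq V$, define
\begin{equation}\label{eq:dis}
\dis(S):=\sum_{u\in S}|N^+_u\triangle S|=\sum_{u\in S}\|A_u-\one_S\|^2 .
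\end{equation}
As noted in~\cite{GS26}, this counts each $+$edge leaving $S$ once and each $-$edge inside $S$ twice. So every feasible $z$ has $\sum_Sz_S\,\dis(S)=2\,\obj(x)$. With the objective written in this doubled form, the dual LP maximizes $q(V)$ over $q\in\R^V$, subject to $q(S)\le\dis(S)$ for all $S$.

\subsection{Finding a Violated Dual Constraint}

\begin{lemma}\label{lem:oracle}
Given $q\in\mathbb Q^V$ and an integer $k\ge1$, one can find $T\subseteq V$ such that
\[
\dis(T)-q(T)\le\Big(1+\frac2k\Big)\dis(S)-q(S)\qquad\text{for every nonempty }S\subseteq V.
\]
The running time is $n^{k^2}$ times a polynomial in $n$, $k$ and the encoding length of $q$.
\end{lemma}

\begin{proof}
For $\xi\in[0,1]^V$, let
\[
F(\xi):=\sum_u(d_u-q_u)\xi_u+\Big(\sum_u\xi_u\Big)^2-2\xi^\top A\xi .
\]
Expanding~\eqref{eq:dis} gives $F(\one_S)=\dis(S)-q(S)$. Each $\xi_u^2$ has coefficient $-1$, so $F$ is concave in each coordinate separately. We can therefore round any $\xi$ to a $0/1$ vector, one coordinate at a time, without increasing $F$.

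For each $s\in\{1,\dots,n\}$ and each average $\mu$ of $k^2$ columns of $A$, repetitions allowed, let
\[
G_{s,\mu}(\xi):=F(\xi)+\frac sk\,\|\xi-\mu\|^2+\frac ks\,\|A\xi-s\mu\|^2\ \ge\ F(\xi).
\]
The part of $G_{s,\mu}$ of degree two is $(\sum_u\xi_u)^2+\frac ks\|A\xi-\frac sk\xi\|^2$, so $G_{s,\mu}$ is convex. Minimize each $G_{s,\mu}$ over $[0,1]^V$ by Fact~\ref{fact:qp}, take the minimizer with the smallest value, and round it to $\one_T$. Then $F(\one_T)\le G_{s,\mu}(\one_S)$ for all $s$, $\mu$ and $S$.

Now fix a nonempty $S$ and put $s=|S|$. For uniform $u\in S$, the column $A_u$ has mean $A\one_S/s$, and $\E\|A_u-\one_S\|^2=\dis(S)/s$ by~\eqref{eq:dis}. Let $\mu$ be the average of $k^2$ independent such columns. Then
\[
\E\|\one_S-\mu\|^2\le\frac{\dis(S)}s,
\qquad
\E\Big\|\frac{A\one_S}s-\mu\Big\|^2=\frac1{k^2}\,\E\Big\|A_u-\frac{A\one_S}s\Big\|^2\le\frac{\dis(S)}{k^2s}.
\]
The first inequality is convexity. The second holds because the mean of a random vector minimizes the expected squared distance to it. So at $\xi=\one_S$ each of the two penalties has expectation at most $\dis(S)/k$. Hence some $\mu$ satisfies $G_{s,\mu}(\one_S)\le F(\one_S)+\frac2k\dis(S)$.
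\end{proof}

\subsection{Constructing the Cluster LP Solution}

The remaining step is the usual passage from approximate dual separation to a primal solution~\cite{KK82,GS26}.

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
If every component of $(V,E^+)$ is a clique, give each component weight $1$. Otherwise $1\le\opt\le\binom n2$. Let $k=3/\varepsilon$. For each integer $B$ with $1\le B\le\binom n2$, run the algorithm of Fact~\ref{fact:ellipsoid} on
\[
Q_B:=\big\{q\in\R^V:\ q(V)\ge2(1+\varepsilon)B,\quad q(S)\le\dis(S)\ \ \forall S\big\},
\]
answering each query $q$ as follows. If $q$ violates the first inequality, return that inequality. Otherwise compute $T$ by Lemma~\ref{lem:oracle}. If $q(T)>\dis(T)$, return the inequality for $T$, and if not, abandon this run.

All answers given are correct, so each run makes polynomially many queries, each of polynomial length. Let $\mathcal F$ consist of the singletons and all sets returned in any run. We output an optimal solution of the cluster LP restricted to the sets in $\mathcal F$. This LP is feasible because of the singletons. The total time is $n^{O(1/\varepsilon^2)}$.

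Consider the run with $B=\opt$, and let $\mathcal C^*$ be an optimal clustering. Suppose some $q$ made us abandon the run. By Lemma~\ref{lem:oracle}, $q(S)\le(1+\frac2k)\dis(S)$ for all $S$, and so
\[
2(1+\varepsilon)\opt\le q(V)=\sum_{S\in\mathcal C^*}q(S)\le\Big(1+\frac2k\Big)\cdot2\,\opt,
\]
which contradicts $2/k<\varepsilon$. Thus every possible query is answered with a violated inequality, and the run ends by declaring $Q_B$ empty.

Let $Q'$ be defined like $Q_B$, but with the constraints $q(S)\le\dis(S)$ only for $S\in\mathcal F$. Every answer in this run is also a correct answer for $Q'$, so $Q'$ is empty too. The dual of the restricted LP therefore has value less than $2(1+\varepsilon)\opt$. By LP duality, the output satisfies $2\,\obj(x)\le2(1+\varepsilon)\opt$.
\end{proof}

\section{Triangle Analysis used in 1.48-Approximation of Cluster LP}\label{sec:triangles}

This section proves Lemma~\ref{lem:pivot}. Fix $V'$, and recall that $b_{uv}=2(1-p_{uv})$ on $+$edges and $b_{uv}=2p_{uv}$ on $-$edges.

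\paragraph{Notation and Useful Observations.}
Given the pivot $u$, each $v\in V'\setminus\{u\}$ joins $C$ with probability $p_{uv}$. For distinct $u,v,w\in V'$, let $\cost_u(v,w)$ and $\Delta_u(v,w)$ be the expected contributions of the edge $vw$ to $\cost(C)$ and $\Delta(C)$, given $u$. Let $\cov_u(v,w)$ be the covariance of the events $v\in C$ and $w\in C$, given $u$. In terms of $j=\Pr[v,w\in C\mid u]$,
\begin{gather*}
\Delta_u(v,w)=b_{vw}(p_{uv}+p_{uw}-j),\qquad \cov_u(v,w)=j-p_{uv}p_{uw},\\
\cost_u(v,w)=\begin{cases}p_{uv}+p_{uw}-2j&\text{if }vw\in E^+,\\ j&\text{if }vw\in E^-.\end{cases}
\end{gather*}
Unless $uv$ and $uw$ are both $+$edges, the two events are independent and $j=p_{uv}p_{uw}$. Define
\[
\Phi_u(v,w):=\Delta_u(v,w)-\cost_u(v,w)-2\,\cov_u(v,w),
\]
and for a triangle $T=\{u,v,w\}$ let $\Phi(T):=\Phi_u(v,w)+\Phi_v(u,w)+\Phi_w(u,v)$.

\paragraph{Degenerate triangles.}
Consider an edge $uv$ at the pivot $u$, and put $\rho=b_{uv}/2$. Whatever its sign, the edge contributes $2\rho$ to $\Delta(C)$ and is violated with probability $\rho$, and the event $v\in C$ has variance $\rho(1-\rho)$. Since $2\rho-\rho-\rho(1-\rho)=\rho^2\ge0$, expanding the variance of $|C|$ gives
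\[
\sum_{u\in V'}\Big(\E\big[\Delta(C)-\cost(C)\mid u\big]-\Var\big[\,|C|\mid u\big]\Big)\ \ge\ \sum_{T\in\binom{V'}3}\Phi(T).
\]
It remains to show that $\Phi(T)\ge0$ for each of the four sign patterns. We number the edges of $T$ as $1,2,3$ and write $p_1,p_2,p_3$ for their $p$-values.

\subsection{\texorpdfstring{${+}{+}{+}$}{+++} Triangles}

Let $r_i=1-p_i$, with indices modulo $3$. Let $m_i$ be the probability that neither endpoint of edge $i$ joins $C$ when the opposite vertex is the pivot. Edge $i+1$ joins that pivot to one of these endpoints, so $m_i\le r_{i+1}$. Complementing two events does not change their covariance, and therefore
\[
\Phi(T)=\sum_{i}\Big[2r_i(1-m_i)-(r_{i+1}+r_{i+2}-2m_i)-2(m_i-r_{i+1}r_{i+2})\Big]
=2\sum_ir_i(r_{i+1}-m_i)\ge0.
\]

\subsection{\texorpdfstring{${-}{-}{-}$}{---} Triangles}

All covariances vanish, and
\[
\Phi(T)=3(p_1p_2+p_1p_3+p_2p_3)-6p_1p_2p_3\ge0.
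\]

\subsection{\texorpdfstring{${+}{-}{-}$}{+--} Triangles}

Let edge $1$ be the $+$edge. Again all covariances vanish. The three budget terms sum to $2(p_2+p_3)+2(1-p_1)p_2p_3$. The three cost terms sum to $(1+p_1)(p_2+p_3)-2p_2p_3$, which is at most $2(p_2+p_3)$. Hence $\Phi(T)\ge0$.

\subsection{\texorpdfstring{${+}{+}{-}$}{++-} Triangles}

Let edges $1$ and $2$ be the $+$edges $uv$ and $uw$, and let edge $3$ be the $-$edge $vw$. With $j=\Pr[v,w\in C\mid u]$,
\begin{align*}
\Phi_u(v,w)&=2p_3(p_1+p_2-j)-j-2(j-p_1p_2),\\
\Phi_v(u,w)&=2(1-p_2)(p_1+p_3-p_1p_3)-(p_1+p_3-2p_1p_3),\\
\Phi_w(u,v)&=2(1-p_1)(p_2+p_3-p_2p_3)-(p_2+p_3-2p_2p_3).
\end{align*}
Put $P=p_1+p_2$ and $g=\sqrt{p_1p_2}$, so that $P\ge2g$. Adding the three lines gives
\begin{equation}\label{eq:ppm}
\Phi(T)=P-2g^2-3j+2p_3(1-j+2g^2).
\end{equation}

Let $t=\Pr[v,w\in S\mid u]=\sum_{S\supseteq\{u,v,w\}}z_S$, and note that $t\le y_{vw}$. If $v$ and $w$ both lie in $S$, then both join $C$. Also $j\le\min\{p_1,p_2\}$, so $t\le j\le g$. Conversely, if both join $C$, then either both lie in $S$ or one of them lies in $C\setminus S$. We have $\Pr[v\in C\setminus S\mid u]=p_1-y_{uv}\le p_1/8$, and likewise for $w$. Together with the trivial bound $j\ge P-1$, this gives
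\begin{equation}\label{eq:union}
P-1\le j\le t+\frac P8,\qquad\text{and hence}\qquad \frac74g-1\le t\le g .
\end{equation}

If $p_3=1$, then~\eqref{eq:ppm} gives $\Phi(T)=P+2g^2+2-5j\ge2g^2-3g+2>0$.

Otherwise $2p_3=3y_{vw}\ge3t$. As $1-j+2g^2\ge0$, \eqref{eq:ppm} and~\eqref{eq:union} give
\begin{align*}
\Phi(T)&\ge P-2g^2-3(j-t)+3t(2g^2-j)\\
&\ge\frac58P-2g^2+3t(2g^2-g)\ \ge\ g\Big[\frac14-(2g-1)(1-3t)\Big].
\end{align*}
The product $(2g-1)(1-3t)$ is affine in $t$, so it suffices to bound it at the two ends of the range in~\eqref{eq:union}. At each end it is a concave quadratic in $g$, maximized midway between its roots:
\[
(2g-1)(1-3g)\le\frac1{24},\qquad (2g-1)\Big(4-\frac{21}4g\Big)\le\frac{121}{672}.
\]
Both bounds are less than $\frac14$, so $\Phi(T)\ge0$. This completes the proof of Lemma~\ref{lem:pivot}, and with it the proofs of Theorems~\ref{thm:round} and~\ref{thm:main}.\qed

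\end{document}
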